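\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\sm}{\smallsetminus}
\newcommand{\tP}{\widetilde P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\title{Graph products with CAT(0) automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every graph product of cyclic groups, whether the group generated by its partial conjugations is CAT(0). Separating intersections of links (SILs) are allowed; exactly two configurations of them, on at most four vertices, are forbidden. When the vertex groups are finite, the same criterion decides whether the full automorphism group is CAT(0). This settles the question for all right-angled Coxeter groups, and answers a question of Koban and Piggott on right-angled Artin groups.
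\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a finite simplicial graph with vertex set $V$, and attach to each vertex $v$ a nontrivial cyclic group $G_v=\langle v\rangle$. The graph product $G_\G$ is generated by the groups $G_v$, subject to the relations that adjacent vertices commute. Right-angled Coxeter groups and right-angled Artin groups are the cases where every vertex has order $2$, or infinite order. If $C$ is a component of the complement of the star $\st(v)$, then conjugating the vertices of $C$ by $v$ and fixing the rest defines an automorphism $\pi_{v,C}$, called a \emph{partial conjugation}. These generate a subgroup $\Aut^{pc}(G_\G)$ of $\Aut(G_\G)$, of finite index when the vertex groups are finite.

We call $(v,w\,|\,x)$ a \emph{SIL} if $v,w$ are distinct non-adjacent vertices and $x$ lies in a component of $\G\sm(\lk(v)\cap\lk(w))$ containing neither of them. Charney, Ruane, Stambaugh and Vijayan \cite{CRSV} proved that if there are no SILs then $\Aut^{pc}(G_\G)$ is a graph product of cyclic groups. It is then a \emph{CAT(0) group}, meaning that it acts geometrically (properly, cocompactly and isometrically) on a proper CAT(0) space. They asked whether automorphism groups of graph products are CAT(0) in general, noting that this was open even for Coxeter groups. Koban and Piggott \cite{KP} showed that for a right-angled Artin group with a SIL, $\Aut^{pc}(G_\G)$ is never a right-angled Artin group, and asked whether it is CAT(0) \cite[Question 1.1]{KP}.

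Several partial answers are known. Write $W_n$ for the free product of $n$ groups of order $2$. Piggott, Ruane and Walsh \cite{PRW} proved that $\Aut(W_3)$, which is also the automorphism group of the free group of rank two, is CAT(0). Cunningham \cite{Cu} showed that for $n\ge4$ the natural model space for the outer automorphism group of $W_n$ has no equivariant CAT(0) metric. Extensions of a right-angled Coxeter group by one standard generator of its automorphism group are CAT(0) \cite{CEPR}. More generally, the Nielsen realisation theorem of Fioravanti, Levcovitz and Sageev \cite{FLS} handles finite groups of outer automorphisms of graph products of finite groups. This reaches the whole automorphism group only when there are no SILs \cite{GPR}.

Say that $u$ \emph{separates} $v$ from $w$ if $v$ and $w$ lie in different components of $\G\sm\st(u)$. Our main theorem, Theorem \ref{main}, states that $\Aut^{pc}(G_\G)$ is CAT(0) if and only if the following two conditions hold.
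\begin{enumerate}
\item[(I)] If $(v,w\,|\,x)$ is a SIL, then no vertex of infinite order separates $v$ from $w$.
\item[(II)] There are no vertices $u,v,w,x$ such that $(u,v\,|\,w)$, $(u,v\,|\,x)$ and $(u,w\,|\,x)$ are all SILs.
\end{enumerate}
If either condition fails, then no subgroup of finite index is CAT(0).

The idea is as follows. A SIL gives a splitting of $G_\G$, and a group of twists along this splitting. Under (II), the splittings combine into a CAT(0) cube complex on which $\Aut^{pc}(G_\G)$ acts, and under (I) the cube stabilizers are virtually products of CAT(0) groups. We glue the corresponding spaces along convex subsets, many of which are diagonals. Both obstructions come from the fact that centralizers in a CAT(0) group act cocompactly on convex sets.

For finite vertex groups we extend the action over the transvections, and conclude that the full group $\Aut(G_\G)$ is CAT(0) if and only if (II) holds (Theorem \ref{full}). For example, $\Aut(W_n)$ is CAT(0) if and only if $n\le3$. Similarly, the group of pure symmetric automorphisms of a free group of rank $n$ is CAT(0) if and only if $n\le2$. We do not treat transvections of vertices of infinite order.

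\section{Graph products and CAT(0) geometry}\label{prelim}

Let $B$ be a graph product, over a finite graph $\Lambda$, of groups $B_p$ which are finite abelian or infinite cyclic. We identify sets of vertices with the subgraphs they span, and use the following standard facts \cite{Ba,Gen}. Each $J\subseteq\Lambda$ generates a graph product $B_J$, there is a retraction $\pr_J\colon B\to B_J$, and $B_J\cap B_{J'}=B_{J\cap J'}$. Finitely many pairwise intersecting left cosets of such subgroups have a common element. The centralizer of a product of nontrivial elements of distinct, pairwise adjacent vertex groups is generated by the intersection of their stars. In particular, the center of $B$ is generated by the vertices adjacent to all others, and it injects into the abelianization.

Let $L_p\supset B_p$ be the line if $B_p=\Z$, and the cone on the set $B_p$ otherwise. The points $(x_p)\in\prod L_p$ for which $\{p: x_p\notin B_p\}$ is a clique form a cube complex with flag links. Its universal cover $X$ is a CAT(0) cube complex on which $B$ acts geometrically (see \cite{Da}). For finite vertex groups, $X$ is the right-angled building used in \cite{CRSV}. The complexes $X_J$ of the subgroups $B_J$ are convex subcomplexes through a base vertex $o$, and
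\begin{equation}\label{XJ}
X_J\cap X_{J'}=X_{J\cap J'},\qquad X_{J*J'}=X_J\times X_{J'}\ \text{ for a join }J*J'.
\end{equation}
As for any two intersecting convex subcomplexes, the nearest point projection to $X_J$ carries $X_{J'}$ onto $X_J\cap X_{J'}$.

Part (1) of the next lemma is well known (compare \cite{Ru}). Centralizers were used to obstruct non-positive curvature of automorphism groups by Bridson and Vogtmann \cite{BV}.

\begin{lemma}\label{central}
Let $H$ act geometrically on a proper CAT(0) space $Z$, let $L\le H$ be finitely generated, and let $M$ be the centralizer of $L$.
\begin{enumerate}
\item $M$ acts cocompactly on a nonempty closed convex set. If $L$ is finite, one may take the fixed set of $L$.
\item If $\alpha\in H$ normalizes $L$ and $m\in M$, then the elements $\alpha^nm\alpha^{-n}$ lie in finitely many conjugacy classes of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
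Let $l_1,\dots,l_k$ generate $L$, and choose $r\ge0$ so that the convex set $Y=\{z: d(z,l_iz)\le r\text{ for all }i\}$ is nonempty. Let $Q$ be compact with $HQ=Z$. If $hQ$ meets $Y$, then by properness the tuple $(h^{-1}l_ih)_i$ lies in a fixed finite set. This tuple determines the coset $Mh$, which proves (1). The element $\alpha^nm\alpha^{-n}\in M$ moves $\alpha^nz$, and hence the projection of $\alpha^nz$ to $Y$, by at most $d(z,mz)$. After conjugation in $M$, this projection lies in a fixed compact set. Now (2) follows from properness.
\end{proof}

We will need a cubical version of the gluing construction for trees of spaces in \cite[II.11.18]{BH}.

\begin{proposition}\label{glue}
Let $H$ act isometrically on a proper CAT(0) space $\Omega$, and with finitely many orbits of cubes on a CAT(0) cube complex $\mathcal D$. Suppose that nonempty closed convex sets $Z_\sigma\subseteq\Omega$ are assigned equivariantly to the cubes $\sigma$ of $\mathcal D$, so that
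\begin{enumerate}
\item[(a)] the stabilizer of $\sigma$ acts geometrically on $Z_\sigma$;
\item[(b)] for each vertex $q$ of $\sigma$, the set $Z_\sigma$ is the intersection of $Z_q$ and the sets $Z_e$, for $e$ an edge of $\sigma$ at $q$;
\item[(c)] for each edge $e$ at a vertex $q$ there is a $1$-Lipschitz retraction $r_e\colon Z_q\to Z_e$, with $r_e(Z_{e'})\subseteq Z_{e'}$ whenever $e,e'$ span a square at $q$.
\end{enumerate}
Then $Z=\bigcup_\sigma Z_\sigma\times\sigma\subseteq\Omega\times\mathcal D$, with its length metric, is a proper CAT(0) space on which $H$ acts geometrically.
\end{proposition}

\begin{proof}
Fix a vertex $q$. Let $\mathcal E$ be a finite set of edges at $q$, and let $W\subseteq Z_q$ be nonempty, closed and convex, with $r_e(W)\subseteq W$ for $e\in\mathcal E$. Let $Z(W,\mathcal E)$ be the union of the sets $(W\cap Z_\sigma)\times\sigma$, over the cubes $\sigma\ni q$ whose edges at $q$ lie in $\mathcal E$, with its length metric. We show by induction on $|\mathcal E|$ that it is complete and CAT(0). Take $e\in\mathcal E$, and let $\mathcal E'\subset\mathcal E$ consist of the edges spanning a square with $e$. By (c) the inductive hypothesis applies to $Z'=Z(W\cap Z_e,\mathcal E')$. By (b) and the flag condition, $Z(W,\mathcal E)$ is obtained by gluing $Z'\times e$ to $Z(W,\mathcal E\sm e)$ along $Z'$. Collapsing the edges outside $\mathcal E'$ and applying $r_e$ gives a $1$-Lipschitz retraction $Z(W,\mathcal E\sm e)\to Z'$. So $Z'$ is convex, and the gluing theorem \cite[II.11.1]{BH} completes the induction.

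By (a), the sets $Z_e$ for $e\ni q$ form a locally finite family in $Z_q$. Hence $Z$ is locally isometric to spaces $Z(Z_q,\mathcal E)$, so it is locally compact and locally CAT(0). The action is proper and cocompact by (a), so $Z$ is complete and proper. Finally, cover $\mathcal D$ by the open stars of its vertices, and $Z$ by their preimages. The preimage of the open star of a cube $\sigma$ deformation retracts to $Z_\sigma\times\{\text{center of }\sigma\}$. Both covers therefore have contractible intersections and the same nerve. So $Z$ is simply connected, and the Cartan--Hadamard theorem applies.
\end{proof}

One more building block is required. For three groups of order $2$, the existence of a geometric action is due to \cite{PRW}. We write $c_g$ for conjugation by $g$, and $c(F)=\{c_g:g\in F\}$.

\begin{proposition}\label{three}
Let $F_1,F_2,F_3$ be nontrivial finite abelian groups. Then $R=\Aut^{pc}(F_1*F_2*F_3)$ acts geometrically on a CAT(0) $2$-complex. The action extends to the automorphisms that permute the subgroups $F_i$.
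\end{proposition}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$, and let $H_{ij}\cong F_i$ be the group of partial conjugations of $F_j$ by $F_i$. The diagonal of $H_i=H_{ij}\times H_{ik}$ is $c(F_i)$. By the presentation of Fouxe-Rabinovitch (see \cite{Gi}), $R$ is the quotient of $H_1*H_2*H_3$ by the relations $[c(F_i),H_{jk}]=1$.

Take an equilateral triangle $v_1v_2v_3$. For each ordered pair $(i,j)$, attach along $v_iv_j$ a triangle $v_iw_{ij}v_j$ with angles $\pi/3,\pi/2,\pi/6$ in that order. Assign $H_i$ to $v_i$, $c(F_i)\times H_{jk}$ to $w_{ij}$, $c(F_i)$ to the edge $v_iw_{ij}$, $H_{jk}$ to the edge $w_{ij}v_j$, and the trivial group to all other cells. This is a simple complex of finite groups over a contractible complex, with direct limit $R$. So its development is simply connected \cite[II.12.18--21]{BH}, and $R$ acts on it geometrically. The construction is natural, which gives the last assertion.

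It remains to show that embedded circuits in links have length at least $2\pi$. The link of $w_{ij}$ is a complete bipartite graph with edges of length $\pi/2$. The link of $v_i$ contains two copies of the set $H_i$, given by the lifts of $v_iv_j$ and of $v_iv_k$. An embedded circuit is a sequence of moves between these vertices, of three kinds:
\begin{itemize}
\item a switch to the same element of the other copy, of length $\pi/3$;
\item a short move, of length $\pi/3$, multiplying by a nontrivial element of $H_{ik}$ in the first copy, or of $H_{ij}$ in the second;
\item a long move, of length $2\pi/3$, multiplying by a nontrivial element of $c(F_i)$.
\end{itemize}
Consecutive moves are of different kinds, and the subgroups $H_{ij},H_{ik},c(F_i)$ pairwise intersect trivially. So a circuit with no switch has at least two short and two long moves. A circuit with at least four switches has at least eight moves. A circuit with two switches and length less than $2\pi$ would make just one move in each copy, not both long, and could not close up.
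\end{proof}

\section{Automorphism groups and shared components}

From now on $G=G_\G$, $A=\Aut^{pc}(G)$ and $O=A/\Inn(G)$. For $T\subseteq V$, let $N(T)$ be the union of the stars of its vertices, and put
\[
\partial T=N(T)\sm T,\qquad T^*=V\sm N(T),\qquad T^\perp=\{v: T\subseteq\lk(v)\}.
\]
Write $C_v(x)$ for the component of $\G\sm\st(v)$ containing $x$. Let $H_v$ be the group generated by all $\pi_{v,C}$. We regard $f\in H_v$ as a function on components, with values in $\Z$ modulo the order of $v$, which conjugates $C$ by $v^{f(C)}$. Thus $c_v$ is the constant function $1$. If $v,w$ are adjacent, then $H_v$ and $H_w$ commute.

If $\alpha\in A$ and $x\in C$, then $\alpha(x)=gxg^{-1}$, where $g$ is determined modulo $G_{\st(x)}$. The exponent sum of $v$ in $g$ defines a homomorphism $\chi_{v,C}$ on $A$, equal to $1$ on $\pi_{v,C}$ and to $0$ on all other generators. The common kernel of the $\chi_{v,C}$ is therefore $[A,A]$.

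\begin{definition}
For a nonempty connected set $S\subseteq V$, let $P(S)=(\partial S)^\perp\sm S$. This is the set of $v$ for which $S$ is a component of $\G\sm\st(v)$. If $P(S)$ contains distinct non-adjacent vertices $v,w$, we call $S$ a \emph{shared component}, say that $v$ \emph{shares} $S$, and call the generator $\pi_{v,S}$ \emph{twisting}. The \emph{twist} homomorphism $t_S\colon G_{P(S)}\to A$ is given by $t_S(v)=\pi_{v,S}^{-1}$. So $t_S(h)$ conjugates $S$ by $h^{-1}$ and fixes the other vertices.
\end{definition}

The term ``shared'' comes from \cite{DW}. The following are equivalent (compare \cite{GPR}): $(v,w\,|\,x)$ is a SIL; $v,w$ are distinct and non-adjacent with $C_v(x)=C_w(x)$; each of $v,w$ separates the other from $x$. Indeed, a component of $\G\sm\st(v)$ other than $C_v(w)$ misses $\st(w)$, and a common component has its boundary in $\lk(v)\cap\lk(w)$. Hence \emph{condition (II) says that $P(S)$ contains no SIL, for every shared $S$}. Here, and below, a set ``contains a SIL'' if it contains the three vertices of a SIL of $\G$.

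As in \cite{CRSV}, let $\tilde\G$ have a vertex $p_{v,C}$, of the same order as $v$, for each $\pi_{v,C}$. Distinct vertices $p_{v,C},p_{w,C'}$ are adjacent unless $w\in C$ and $v\in C'$. We call $p_{v,C}$ twisting if $\pi_{v,C}$ is. There is a homomorphism $j\colon G\to G_{\tilde\G}$ with $j(v)=p_v=\prod_Cp_{v,C}$. For $T\subseteq V$, put
\[
\tilde T=\{p_{v,C}: v\in T,\ C\cap T\ne\emptyset\},\qquad j_T=\pr_{\tilde T}\circ j\colon G_T\to G_{\tilde T}.
\]
For $T=P(S)$ we write $\tilde T=\tP(S)$. The first step is to see that the inverse of the isomorphism of \cite{CRSV} is defined for every graph.

\begin{lemma}\label{theta}
Let $\G$ be arbitrary.
\begin{enumerate}
\item There is a homomorphism $\theta\colon A\to G_{\tilde\G}$ with $\theta(\pi_{v,C})=p_{v,C}$.
\item $j_T(G_T)$ is normal in $G_{\tilde T}$, with abelian quotient.
\item If $T$ contains no SIL, then $\ker j_T$ is central in $G_T$.
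\end{enumerate}
\end{lemma}

\begin{proof}
We use two computations from \cite{CRSV}. First, $p_{w,C}$ commutes with $p_v$ if $v\notin C$, and it follows that $p_{w,C}p_vp_{w,C}^{-1}=p_wp_vp_w^{-1}$ if $v\in C$. So if a word represents $\alpha$ in $A$ and $b$ in $G_{\tilde\G}$, then $b\,j(g)\,b^{-1}=j(\alpha(g))$ for all $g$. In particular $j(G)$ is normal. Second, if $p_{v,C},p_{w,C'}$ are not adjacent, then $p_{v,C}$ commutes with $p_w^{-1}p_{w,C'}$. So $G_{\tilde\G}/j(G)$ is abelian. Applying $\pr_{\tilde T}$ gives (2).

If $\alpha=1$ above, then $b$ centralizes every $p_v$, and so is central. Its exponent sums are the numbers $\chi_{v,C}(\alpha)=0$. Hence $b=1$, which proves (1).

For (3) it suffices to show that $p_{v,C}\mapsto\pi_{v,C}|_{G_T}$ defines a homomorphism $G_{\tilde T}\to\Aut(G_T)$, as this sends $j_T(g)$ to $c_g$. Let $p_{v,C},p_{w,C'}\in\tilde T$ be adjacent. We may assume that $v,w$ are distinct and non-adjacent, and that $w\notin C$. If $v\notin C'$, then $C\cap C'\cap T=\emptyset$ because $T$ contains no SIL, so the restrictions commute. If $v\in C'$, then $\pi_{w,C'}$ is a product of $c_w$ and inverses of generators of the kind just considered, and $\pi_{v,C}$ commutes with $c_w$.
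\end{proof}

\medskip
\emph{For the rest of this section we assume (II).}

\begin{definition}
A set $K\subseteq V$ is a \emph{triple cut} if $K^\perp$ meets at least three components of $\G\sm K$. These components are its \emph{pieces}. A shared component $S$ is \emph{simple} if $\partial S$ is not a triple cut.
\end{definition}

Triple cuts correspond to the flexible SILs of Sale and Susse \cite{SS}.

\begin{lemma}\label{comb}
\begin{enumerate}
\item If $K$ is a triple cut, then $\G\sm K$ has exactly three components $C_1,C_2,C_3$. Each is shared, with $\partial C_i=K$, and each $P_i=K^\perp\cap C_i$ is a clique.
\item If $S$ is simple, then no $u\in S$ separates two vertices of $V\sm S$.
\item If $S$ is simple, then no vertex of $\tP(S)$ is twisting.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $u_i\in K^\perp$ in three different components $C_i$. Every component of $\G\sm K$ other than $C_i$ is a component of $\G\sm\st(u_i)$. So $(u_1,u_2\,|\,u_3)$ is a SIL, and it would lie in $P(C)$ for any fourth component $C$. If $u_1,u_1'\in P_1$ were distinct and non-adjacent, then $(u_1,u_1'\,|\,u_2)$ would be a SIL in $P(C_3)$.

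(2) Let $K=\partial S$, and take non-adjacent $v,w\in P(S)$. Then $C_u(v)\supseteq K\sm\st(u)$. Suppose that another component $C$ of $\G\sm\st(u)$ meets $S^*$. It misses $K$, so $C\subseteq S^*$ and $\partial C\subseteq K\cap\lk(u)$. If $w\in C$, then $K\subseteq\partial C$, and $u,v,w$ show that $K$ is a triple cut. Otherwise the SIL $(v,w\,|\,u)$ lies in $P(C)$.

(3) Suppose that $v,w\in P(S)$, and that $v$ shares $C=C_v(w)$ with $v'$. Then
\[
\partial S\subseteq\lk(v)\cap\lk(w)\subseteq\partial C\subseteq\lk(v)\cap\lk(v').
\]
If $v'\notin S$, then the SIL $(v,v'\,|\,w)$ lies in $P(S)$. If $v'\in S$, then $\lk(v)\cap\lk(v')\subseteq\partial S$, so $\partial C=\partial S$. In that case $v',v,w$ show that $\partial S$ is a triple cut.
\end{proof}

For a triple cut we write $F_i=G_{P_i}$, so that $G_{K^\perp}=F_1*F_2*F_3$ with abelian factors. A \emph{wall} is a pair $\{S,S^*\}$ with $S$ shared. Since $P(S)\subseteq S^*$, we have $\partial S^*=\partial S$ and $S^{**}=S$. Both sides of a wall may be shared.

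We now define a collection of finite trees $\tau$, with a set $V_a\subseteq V$ for each cell (vertex or edge) $a$ of $\tau$.
\begin{itemize}
\item For each wall $\{S,S^*\}$ with $S$ simple, $\tau$ is one edge. The edge has the set $\partial S$, and its ends have the sets $N(S)$ and $N(S^*)$.
\item For each triple cut $K$, $\tau$ is a tripod. The center has the set $K\cup K^\perp$, the $i$th edge has $K\cup P_i$, and the $i$th leaf has $K\cup C_i$. The $i$th edge and leaf form the $i$th \emph{leg}.
\end{itemize}
In both cases $G$ is the fundamental group of the tree of groups $G_{V_a}$. Let $T_\tau\supseteq\tau$ be its Bass--Serre tree.

For $u\notin V_a$ we define a side of a wall, $U_a(u)$, as follows. If $\tau$ is an edge, it is whichever of $S,S^*$ does not contain $u$. If $\tau$ is a tripod and $u\in C_i\sm P_i$, it is $C_i^*$. If $u\in P_i$, then $a$ lies on a leg $j\ne i$, and $U_a(u)=C_j$. In every case,
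\begin{equation}\label{Ca}
U_a(u)\text{ and }V_a\sm\st(u)\text{ lie in one component }C_a(u)\text{ of }\G\sm\st(u).
\end{equation}
For an edge this follows from the connectedness of $S$ and Lemma \ref{comb}(2). For $u\in P_i$ it is clear. For $u\in C_i\sm P_i$, the set $K\sm\st(u)$ is nonempty and adjacent to all of $K^\perp$; so in this case $C_a(u)$ contains $P_i\sm\st(u)$ as well.

\begin{lemma}\label{trees}
The group $A$ acts on each $T_\tau$, with $c_g$ acting as $g$. An element $f\in H_u$ fixes the cell $a$ of $\tau$ if $u\in V_a$, and sends it to $u^{f(C_a(u))}a$ otherwise.
\end{lemma}

\begin{proof}
Put $n(a)=0$ if $u\in V_a$, and $n(a)=f(C_a(u))$ otherwise. By \eqref{Ca}, $f(G_{V_a})=u^{n(a)}G_{V_a}u^{-n(a)}$, so $ga\mapsto f(g)u^{n(a)}a$ is a well-defined bijection on cells. If $a'$ is an end of the edge $a$, then either $n(a')=n(a)$, or $u$ fixes $a'$. So this bijection is an automorphism of $T_\tau$. Thus for every $\alpha\in A$ there is an $\alpha$-equivariant automorphism of $T_\tau$ preserving each $G$-orbit.

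This automorphism is unique, because a $G$-equivariant one is trivial. Indeed, if $\tau$ is an edge, then each vertex stabilizer fixes only one vertex. If $\tau$ is a tripod, then the stabilizer of the center fixes only the center, and $G_K\times F_i$ fixes only one edge there. Uniqueness gives the action.
\end{proof}

Let $E_a$ be the stabilizer of $a$ in $A$. The groups $H_u\cap E_a$ generate $E_a$, since the subgroup they generate contains $E_a\cap\Inn(G)=c(G_{V_a})$ and maps onto $O$.

Let $S$ be simple, and let $a$ be the edge of its tree. The homomorphism $\pr_{\tP(S)}\circ\theta$ kills $E_a\cap\Inn(G)=c(G_{\partial S})$. Its restriction to $E_a$ therefore induces a homomorphism $y_S\colon A\to O\to G_{\tP(S)}$. This kills $H_v$ for $v\notin P(S)$, and
\begin{equation}\label{yS}
y_S(f)=\prod_{p_{v,C}\in\tP(S)}p_{v,C}^{\,f(C)-f(S)}\qquad\text{for }f\in H_v,\ v\in P(S).
\end{equation}
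In particular $y_S\circ t_S=j_{P(S)}$. For a triple cut $K$, the retraction to $G_{K^\perp}$ induces a homomorphism $\rho_K\colon A\to R_K=\Aut^{pc}(G_{K^\perp})$. If $\pi_{v,S'}$ is twisting, then
\begin{equation}\label{indep}
y_S(\pi_{v,S'})=1\text{ unless }S'=S,\qquad \rho_K(\pi_{v,S'})=1\text{ unless $S'$ is a piece of }K.
\end{equation}
The first statement follows from Lemma \ref{comb}(3). The second holds because, for $v\in K^\perp$, only pieces among the components of $\G\sm\st(v)$ can meet $K^\perp$.

\begin{lemma}\label{MK}
Let $K$ be a triple cut, and let $M_K$ be generated by the $\pi_{v,C_j}$ with $v\in K^\perp\sm C_j$.
\begin{enumerate}
\item The stabilizer of the center of the tripod is $M_K\times M_K'$, where $M_K'$ is finitely generated and fixes $G_{K^\perp}$ pointwise. The map $\rho_K\colon M_K\to R_K$ is an isomorphism.
\item If $\mu\in[M_K,M_K]$ and $\rho_K(\mu)$ is inner, then $\mu$ is inner.
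\end{enumerate}
\end{lemma}

\begin{proof}
Let $M'_K$ be generated by the $H_u$ for $u\in K$, together with those $f\in H_u$, $u\in C_i$, which vanish on the components not contained in $C_i$. By Lemma \ref{trees}, $M_K$ and $M_K'$ generate the stabilizer. The generators of $M_K'$ fix $K^\perp$ and preserve each $G_{N(C_j)}$, so they commute with $M_K$. Clearly $\rho_K(M_K)=R_K$.

Every $\mu\in\langle M_K,c(G_{K^\perp})\rangle$ acts on each $G_{N(C_i)}$ as conjugation by some $g_i\in G_{K^\perp}$. If $\rho_K(\mu)=1$, then $g_i\in F_i$. If moreover $\chi_{v,C}(\mu)=0$ whenever $v\in P_i$ and $C\subseteq C_i$, then $g_i$ commutes with every vertex of $C_i$, so $\mu=1$. These characters vanish on $M_K$. So $\rho_K$ is injective on $M_K$, and (1) follows. In (2), we have $\rho_K(\mu)=c_g\in[R_K,R_K]$, so $g\in G_{K^\perp}$ has zero exponent sums. The same argument then gives $\mu c_g^{-1}=1$.
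\end{proof}

\begin{lemma}\label{out}
If $\alpha\in[A,A]$ is killed by every $y_S$ and every $\rho_K$, then $\alpha$ is inner.
\end{lemma}

\begin{proof}
Put $N_S=t_S([G_{P(S)},G_{P(S)}])$ for $S$ simple, and $N_K=[M_K,M_K]$. We first show that these have normal images in $O$. For $N_K$ this follows from Lemma \ref{MK}(1). Let $a$ be the edge of the tree of $S$, and let $f\in H_u\cap E_a$. If $u\in P(S)$ then $f$ preserves $G_{P(S)}$. Otherwise $f$ fixes $P(S)$: this is clear for $u\in N(S)$, and for $u\in S^*\sm P(S)$ a vertex of $\partial S\sm\st(u)$ joins $P(S)\sm\st(u)$ to $S$. Since $f$ preserves $G_{N(S)}$ and $G_{N(S^*)}$, we get $ft_S(h)f^{-1}=t_S(f(h))$. So $E_a$ normalizes $N_S$.

Let $v,w$ be distinct and non-adjacent, $f\in H_v$ and $f'\in H_w$. Modulo inner automorphisms, we may assume that both fix $v$ and $w$. Then $[f,f']$ conjugates each component shared by $v$ and $w$ by a commutator in $\langle v,w\rangle$, and fixes all other vertices. Hence $[O,O]$ is the product of the images of the groups $N_S$ and $N_K$.

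Write $\alpha=\prod_S t_S(h_S)\prod_K\mu_K$ modulo $\Inn(G)$ accordingly. By \eqref{indep}, $j_{P(S)}(h_S)=y_S(\alpha)=1$. By (II) and Lemma \ref{theta}(3), $h_S$ is central in $G_{P(S)}$. It lies in the commutator subgroup, so it is trivial. Likewise $\rho_K(\mu_K)$ is inner, so $\mu_K$ is inner by Lemma \ref{MK}(2).
\end{proof}

\section{A geometry for the group of partial conjugations}\label{construct}

\emph{In this section we assume (I) and (II).} By (I), every vertex of $K^\perp$ has finite order when $K$ is a triple cut. So if $v$ has infinite order and shares $S$, then $S$ is simple. By (I) again, exactly one component of $\G\sm\st(v)$ meets $P(S)$. We call it $\hat S_v$. By Lemma \ref{comb}(3), $v$ does not share $\hat S_v$.

The sides of walls are partially ordered by inclusion, and $U\mapsto U^*$ reverses this order. Let $D$ be the dual finite CAT(0) cube complex \cite{Sa}. A vertex of $D$ chooses one side of each wall, in such a way that any side containing a chosen side is chosen. Two vertices are adjacent if they differ on one wall. A family of sides is chosen by a common vertex exactly when $U\not\subseteq U'^*$, that is $U\cap N(U')\ne\emptyset$, for all its members $U,U'$. We say that a cube $\sigma$ \emph{enters} $U$ if one of its vertices chooses $U$.

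A vertex of $D$ chooses at most one piece of each triple cut. So it determines a vertex of each tree $\tau$: the end with set $N(U)$ for the chosen side or piece $U$, or the center if no piece is chosen. This embeds $D$ in $\prod\tau$. For a cube $\sigma=\prod\sigma_\tau$ of $D$, put $V_\sigma=\bigcap_\tau V_{\sigma_\tau}$. Call $\sigma$ \emph{central} for $K$ if it enters no piece of $K$.

\begin{lemma}\label{cube}
Let $\sigma$ be a cube of $D$.
\begin{enumerate}
\item If $u\notin V_\sigma$, then the components $C_{\sigma_\tau}(u)$ that are defined are all equal, to $C_\sigma(u)$ say. If $S$ is shared and $u\in P(S)$, then $\sigma$ enters $S$ if and only if $u\notin V_\sigma$ and $C_\sigma(u)=S$.
\item If $\sigma$ is central for $K$, then $K^\perp\subseteq V_\sigma\subseteq K\cup K^\perp$.
\item $\mathcal D=G\cdot D\subseteq\prod T_\tau$ is an $A$-invariant CAT(0) cube complex, with strict fundamental domain $D$.
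\end{enumerate}
\end{lemma}

\begin{proof}
(1) By definition, $\sigma$ enters each $U_{\sigma_\tau}(u)$. For two different trees, these sides are chosen by a common vertex of $\sigma$. So they meet or are adjacent, and lie in the same component of $\G\sm\st(u)$. If $C_\sigma(u)=S$, then $S$ contains a side entered by $\sigma$, so $\sigma$ enters $S$. Conversely, if $\sigma$ enters $S$, then $U_{\sigma_\tau}(u)=S$ for the tree $\tau$ of $S$.

(2) It suffices to show that every side $U$ entered by $\sigma$, with $K'=\partial U\ne K$, meets $K$; for then $K^\perp\subseteq N(U)$. We first note that $K\not\subseteq K'$. Otherwise, two non-adjacent vertices of $K'^\perp\subseteq K^\perp$ would lie in different pieces, giving $K'\subseteq K$. Now suppose that $U$ misses $K$. Then $K$ meets $U^*$, so $U$ misses $K^\perp$. As $\sigma$ enters no piece, $U$ meets two pieces, and it contains neither. So $K'$ meets both, and $K'^\perp\subseteq K$. Also $U$ is disconnected, so $U^*$ is shared. But $P(U^*)\subseteq U\cap K'^\perp=\emptyset$, a contradiction.

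(3) By (1) and Lemma \ref{trees}, each $f\in H_u$ sends $\sigma$ to some $u^n\sigma$. So $\mathcal D$ is invariant. The domain $D$ is strict because each $\tau$ is, and the stabilizer of $\sigma$ in $G$ is $G_{V_\sigma}$.

For $v\in V$, the cubes with $v\in V_\sigma$ form an intersection of half-spaces of $D$, which is connected. If $v,w$ are equal or adjacent, then some vertex $q$ chooses all the sides meeting $\{v,w\}$. Then $v,w\in N(U)$ for every side $U$ chosen by $q$, so $v,w\in V_q$. It follows that $G$ is the direct limit of the groups $G_{V_\sigma}$, so $\mathcal D$ is simply connected \cite[II.12.18--21]{BH}.

Finally, suppose that edges $g_ie_i$ at a vertex $q\in D$ pairwise span squares, where $e_i\subseteq D$. Then the $e_i$ span a cube $\sigma$ of $D$. The cosets $g_iG_{V_{e_i}}$ meet pairwise, so they have a common element $g$, and the given edges span $g\sigma$. Hence links are flag.
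\end{proof}

As before, the stabilizer $E_\sigma$ of $\sigma$ in $A$ is generated by the groups $H_u\cap E_\sigma$. Such a group is $H_u$ if $u\in V_\sigma$, and is $\{f: f(C_\sigma(u))=0\}$ otherwise.

Form a graph $\Lambda$ from $\tilde\G$ in two steps. Delete the twisting vertices of infinite order. Then join $p_{v,C}$ to $p_{w,C'}$ whenever $v,w\in K^\perp$ for some triple cut $K$. Every new edge joins twisting vertices, so the subgraphs $\tP(S)$, for $S$ simple, are unchanged. Let $B$ be the graph product over $\Lambda$. It is a quotient of $G_{\tilde\G}$, and we also write $\theta$ for the resulting map $A\to B$. For a cube $\sigma$ of $D$, define
\begin{align*}
I_\sigma&=\Lambda\sm\{p_{u,C_\sigma(u)}: u\notin V_\sigma\},\\
J_\sigma&=I_\sigma\sm\textstyle\bigcup\{\tP(S): S\text{ simple and entered by }\sigma\},\\
\Delta_\sigma&=V_\sigma\sm\textstyle\bigcup\{K^\perp:\sigma\text{ central for }K\}.
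\end{align*}

\begin{lemma}\label{join}
\begin{enumerate}
\item The sets $\tP(S)$, for $S$ simple and entered by $\sigma$, are disjoint join factors of $I_\sigma$.
\item $\Delta_\sigma$ contains no SIL, and $\tilde\Delta_\sigma$ contains no twisting vertex.
\item $J_\sigma$ is the join of $\tilde\Delta_\sigma$ and a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V_\sigma$ meets both sides of a wall, then the wall comes from a triple cut $K$ for which $\sigma$ is central, and $\Delta_\sigma\subseteq K$. So $\Delta_\sigma$ never meets both sides of a wall. This gives (2). By Lemma \ref{cube}(1), the sets in (1) and $\tilde\Delta_\sigma$ are pairwise disjoint subsets of $I_\sigma$. It remains to show that any two non-adjacent vertices $p_{v,C},p_{w,C'}$ of $I_\sigma$ lie together in one of these sets. Recall that $w\in C$ and $v\in C'$, and that $v,w$ do not both lie in $K^\perp$ for a triple cut $K$.

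If $v,w\in V_\sigma$, then both lie in $\Delta_\sigma$ by Lemma \ref{cube}(2), and we are done. So suppose that $v\notin V_a$ for some $a=\sigma_\tau$. As $C\ne C_\sigma(v)$, we have $w\notin C_a(v)$. By \eqref{Ca}, $w\notin V_a\cup U_a(v)$; and if $\tau$ is a tripod and $v\in C_i\sm P_i$, then $w\notin P_i$. In each case of the definition it follows that $U_a(v)\subseteq U_a(w)$. Take $x\in U_a(v)$. Then $C_v(x)=C_\sigma(v)\ne C$ and $C_w(x)=C_\sigma(w)\ne C'$. So $(v,w\,|\,x)$ is a SIL, and $S=C_\sigma(v)$ is shared by $v,w$ and entered by $\sigma$. Since $v,w\in(\partial S)^\perp$, it is simple, and both vertices lie in $\tP(S)$.
\end{proof}

Let $X$ be the cube complex of $B$. Put $Y_S=X_{\tP(S)}$ for $S$ simple, and let $Y_K$ be the complex for $R_K$ given by Proposition \ref{three}. Through $\theta$, the $y_S$ and the $\rho_K$, the group $A$ acts on
\[
\Omega=X\times\prod_SY_S\times\prod_KY_K .
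\]
If $\sigma$ is central for $K$, put $Y_{K,\sigma}=Y_K$ and $R_{K,\sigma}=R_K$. If $\sigma$ enters the piece $C_i$, let $Y_{K,\sigma}$ be the fixed set of the finite group $c(F_i)\le R_K$, and let $R_{K,\sigma}$ be its centralizer. We define $Z_\sigma\subseteq\Omega$ to be the set of points $(x,(z_S),(z_K))$ such that
\begin{itemize}
\item $x\in X_{I_\sigma}$;
\item $z_S$ equals the $X_{\tP(S)}$-coordinate of $x$, for each simple $S$ entered by $\sigma$;
\item $z_K\in Y_{K,\sigma}$ for each $K$.
\end{itemize}
This set is closed and convex. It is isometric to $X_{J_\sigma}\times\prod Y_S\times\prod Y_{K,\sigma}$, with $Y_S$ rescaled by $\sqrt2$ when $\sigma$ enters $S$. By Lemma \ref{central}(1), it carries a geometric action of
\[
\Pi_\sigma=B_{J_\sigma}\times\prod_SB_{\tP(S)}\times\prod_KR_{K,\sigma}.
\]
Checking the generators of $E_\sigma$, we see that $\theta(E_\sigma)\le B_{I_\sigma}$, that $y_S=\pr_{\tP(S)}\circ\theta$ on $E_\sigma$ if $\sigma$ enters $S$, and that $\rho_K(E_\sigma)$ fixes $F_i$ if $\sigma$ enters $C_i$. So $E_\sigma$ preserves $Z_\sigma$, and acts on it through
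\[
\Theta=(\pr_{J_\sigma}\circ\theta,\ (y_S),\ (\rho_K))\colon E_\sigma\to\Pi_\sigma .
\]

\begin{lemma}\label{geom}
The homomorphism $\Theta$ is injective, and its image has finite index.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_\sigma$. Suppose that $\Theta(\alpha)=1$. Then $\theta(\alpha)=1$ in $B$, so $\chi_{v,C}(\alpha)=0$ for all $p_{v,C}\in\Lambda$. If $p_{v,S}$ was deleted, then $\chi_{v,\hat S_v}-\chi_{v,S}$ factors through $y_S$ by \eqref{yS}. Hence $\alpha\in[A,A]$, and by Lemma \ref{out}, $\alpha=c_g$ with $g\in G_{V_\sigma}$. If $\sigma$ is central for $K$, then $G_{K^\perp}$ is a direct factor of $G_{V_\sigma}$ with trivial center, and $\rho_K(c_g)=1$. So $g\in G_\Delta$, and $j_\Delta(g)=1$. By Lemmas \ref{theta}(3) and \ref{join}(2), $g$ is central in $G_\Delta$, so it is a product of powers of commuting vertices. Since every $\chi_{v,C}$ vanishes on $c_g$, only vertices central in $G$ occur. Thus $\alpha=1$.

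Let $\Pi_0\le\Pi_\sigma$ be generated by the finite vertex groups of $J_\sigma\sm\tilde\Delta$ and by the groups $c(F_i)\le R_{K,\sigma}$, for the pieces $C_i$ entered by $\sigma$. It is finite and central. So it suffices to show that $Q=\Theta(E_\sigma)\Pi_0$ has finite index.

\emph{Step 1: $Q$ contains every infinite vertex group of $B_{J_\sigma}$ and of each $B_{\tP(S)}$.} Let $v$ have infinite order. The integers $f(C)$, for $C$ not shared by $v$, and $f(\hat S_v)-f(S)$, for $S$ shared by $v$, form a system of coordinates on the free abelian group $H_v$. If $v\in V_\sigma$, then $H_v\le E_\sigma$, and these are exactly the coordinates of $\Theta(f)$. If $C_\sigma(v)=C$ is not shared by $v$, then $H_v\cap E_\sigma$ is given by $f(C)=0$, and $\Theta$ omits just the coordinate $f(C)$. If $C_\sigma(v)=S$ is shared by $v$, then $H_v\cap E_\sigma$ is given by $f(S)=0$, and $\Theta$ omits just the coordinate $f(\hat S_v)$. In each case the remaining coordinates take arbitrary values.

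\emph{Step 2: $Q$ contains $j_\Delta(G_\Delta)$.} For $g\in G_\Delta$ we have $y_S(c_g)=1$ and $\rho_K(c_g)\in\Pi_0$. The direct factor $B_{J_\sigma\sm\tilde\Delta}$ lies in $Q$ by Step 1. The remaining coordinate of $\Theta(c_g)$ is $j_\Delta(g)$.

\emph{Step 3: $Q$ contains each $j_{P(S)}(G_{P(S)})$ and each $R_{K,\sigma}$.} Let $\pi_{v,S}$ be twisting. Put $\pi=\pi_{v,S}c_v^{-1}$ if $\sigma$ enters $S$, in which case $v\notin V_\sigma$, and $\pi=\pi_{v,S}$ otherwise. Then $\pi\in E_\sigma$, and the $B_{\tilde\Delta}$-coordinate of $\Theta(\pi)$ is trivial. We claim that $\rho_K(\pi)\in\Pi_0$ if $S$ is not a piece of $K$. By \eqref{indep}, we need only consider the case where $v\in P_i$ and $\sigma$ enters $S$. Then $\sigma$ is not central for $K$, as $v\notin V_\sigma$, and it enters no $C_j$ with $j\ne i$, as $C_\sigma(v)=S$. So $\sigma$ enters $C_i$, proving the claim.

By \eqref{indep}, it follows that $Q$ contains $y_S(\pi)=j_{P(S)}(v)^{-1}$ if $S$ is simple, and $\rho_K(\pi)$ if $S$ is a piece of $K$. The former elements generate $j_{P(S)}(G_{P(S)})$. The latter generate $R_K$ if $\sigma$ is central for $K$. If $\sigma$ enters $C_i$, they generate $R_K$ modulo inner automorphisms, and the inner automorphisms in $R_{K,\sigma}$ form $c(F_i)\le\Pi_0$.

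By Lemma \ref{theta}(2), the subgroups in Steps 2 and 3 generate a normal subgroup of $\Pi_\sigma$. The quotient is abelian and is generated by vertex groups. By Step 1, $Q$ has finite index.
\end{proof}

\begin{proposition}\label{suff}
If (I) and (II) hold, then $A$ is a CAT(0) group.
\end{proposition}

\begin{proof}
Put $Z_{\alpha\sigma}=\alpha Z_\sigma$ for $\alpha\in A$, and apply Proposition \ref{glue} to $\mathcal D$ and $\Omega$. Condition (a) is Lemma \ref{geom}. Condition (b) holds because each coordinate $\sigma_\tau$ is a coordinate of $q$ or of an edge of $\sigma$ at $q$.

For (c), let $e$ be an edge of $D$ at $q$, and let $U$ be the unique side entered by $e$ but not by $q$. Define $r_e$ in two stages. First replace $x$ by its projection to $X_{I_e}$. Next, if $U$ is a simple shared component, replace both $z_U$ and the $X_{\tP(U)}$-coordinate of $x$ by their midpoint. This is the projection to the diagonal of $Y_U\times Y_U$. If instead $U$ is a piece of $K$, project $z_K$ to $Y_{K,e}$. Otherwise there is no second stage. The map $r_e$ is $1$-Lipschitz and $E_e$-equivariant, and it is the identity on $Z_e$.

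Let $\sigma$ be $q$, or an edge of $D$ spanning a square with $e$, and let $\sigma'$ be the cube spanned by $\sigma$ and $e$. The first stage projects $X_{I_\sigma}$ to $X_{I_\sigma\cap I_e}=X_{I_{\sigma'}}$. If $S$ is simple and entered by $\sigma$, then $\tP(S)$ is a join factor of both $I_\sigma$ and $I_{\sigma'}$, so the $X_{\tP(S)}$-coordinate is unchanged. The second stage imposes the one remaining condition in the definition of $Z_{\sigma'}$. By Lemma \ref{join}(1) for $\sigma'$, it preserves the others. So $r_e(Z_\sigma)\subseteq Z_{\sigma'}$. Every square of $\mathcal D$ containing $e$ is an $E_e$-translate of a square of $D$, and (c) follows.
\end{proof}

\section{Obstructions and the main theorem}

We now show that both conditions are needed. We begin with two observations on free products.

\begin{lemma}\label{free}
Let $F=F_0*F'$, where $F_0$ is a nontrivial free product other than $\Z/2*\Z/2$, and $F'\ne1$ is abelian. Let $\beta\in\Aut(F)$ act on $F'$ as conjugation by some $k\in F$.
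\begin{enumerate}
\item If $\beta(F_0)=F_0$, then we may take $k\in F_0$.
\item If $\beta$ fixes a finite index subgroup of $F_0$ pointwise, then it fixes $F_0$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $k\notin F_0F'$. Then $k\in F_0k_1F'$, where the normal form of $k_1$ begins in $F'$ and ends in $F_0$. Alternating products of elements of $F_0$ and $k_1F'k_1^{-1}$ admit no cancellation, so these groups do not generate $F$. This is a contradiction.

(2) We may take the fixed subgroup to be normal in $F_0$. For $g\in F_0$, it is then centralized by $g^{-1}\beta(g)$. But its centralizer in $F$ is trivial.
\end{proof}

\begin{proposition}\label{obs1}
Let $S$ be shared and $u,v,w\in P(S)$. Suppose that $(u,v\,|\,w)$ is a SIL, or that $u$ has infinite order and separates $v$ from $w$. Then no finite index subgroup of $A$ is CAT(0).
\end{proposition}

\begin{proof}
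Suppose that $A'$ is such a subgroup. Let $C=C_u(w)$. Let $\alpha\in A'$ be a positive power of $\pi_{v,C}\pi_{u,C}$ in the first case, and of $\pi_{u,C}$ in the second. Then $\alpha$ fixes $u$, $v$ and $N(S)$. It conjugates $w$ by an element $z$, which is a positive power of $uv$ or of $u$. Since $\alpha t_S(h)\alpha^{-1}=t_S(\alpha(h))$, it normalizes the finitely generated group $L=t_S(G_{P(S)})\cap A'$.

Let $M$ be the centralizer of $L$ in $A'$. It contains $c_g$ for some $g=(vw)^m$, $m>0$. By Lemma \ref{central}(2), there are $0<n<n'$ and $\beta\in M$ with $\beta c_{\alpha^n(g)}\beta^{-1}=c_{\alpha^{n'}(g)}$.

Take $x\in S$, and retract $G$ onto $F=F_0*G_x$, where $F_0=G_u*G_v*G_w$. The induced automorphism $\bar\beta$ sends $\alpha^n(g)$ to $\alpha^{n'}(g)$. It commutes with the twist $x\mapsto h^{-1}xh$ of $F$, for all $h$ in a finite index subgroup $F_0'$ of $F_0$. By normal forms, the fixed subgroup of a nontrivial twist is $F_0$. So $\bar\beta(F_0)=F_0$. By Lemma \ref{free}(1), $\beta'=c_k^{-1}\bar\beta$ fixes $x$ for some $k\in F_0$. Now $\beta'$ commutes with the same twists, and it conjugates the twist by $h$ to the twist by $\beta'(h)$. So it fixes $F_0'$, and hence $F_0$.

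Thus $\alpha^n(g)$ and $\alpha^{n'}(g)$ are conjugate in $F_0$. But $\alpha^n(g)=(vz^nwz^{-n})^m$ is cyclically reduced, and these words are not cyclic permutations of each other for different $n>0$.
\end{proof}

\begin{proposition}\label{obs2}
Suppose that (II) holds, and that $K$ is a triple cut for which $K^\perp$ contains a vertex $u$ of infinite order. Then no finite index subgroup of $A$ is CAT(0).
\end{proposition}

\begin{proof}
Suppose that $A'\le A$ has finite index and acts geometrically on a proper CAT(0) space. We may assume that $A'$ is normal. Say $u\in P_1$, and choose $k>0$ such that $a=\pi_{u,C_2}^k$ and $b=\pi_{u,C_3}^k$ lie in $A'$. With the notation of Lemma \ref{MK}, let $M''=M_K'\cap A'$. Its center is finitely generated \cite[II.7.6]{BH}. Let $W$ be a torsion-free subgroup of finite index in this center.

By the flat torus theorem \cite[II.7.1]{BH}, the minimal set of the free abelian group $\langle ab\rangle\times W$ is a convex set $Y\times\R^r$, on whose second factor this group acts as a lattice of translations. Its centralizer preserves the splitting and acts on $\R^r$ by translations. Choose a linear function $h$ on $\R^r$ which is invariant under $W$ but not under $ab$, and regard it as a function on $Y\times\R^r$. Then $h(\gamma z)=h(z)+\eta(\gamma)$, for a homomorphism $\eta$ on the centralizer with $\eta(W)=0$ and $\eta(ab)\ne0$. By symmetry we may assume that $\eta(b)\ne0$.

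Let $L=t_{C_3}(F_1*F_2)\cap A'$, and take $v\in P_2$. We claim that $L\times W$ has finite index in the centralizer in $A'$ of the finitely generated group $\langle M'',\,c(F_1*F_2)\cap A'\rangle$. It clearly lies in this centralizer. Conversely, an element $\beta$ of the centralizer commutes with a nontrivial power of $c_{uv}$, whose only fixed point in the tree of $K$ is the center of the tripod. So $\beta=\mu\mu'$ with $\mu\in M_K$ and $\mu'\in M_K'$. Here $\mu'$ centralizes $M''$, and $\rho_K(\mu)$ fixes a finite index subgroup of $F_1*F_2$. By Lemmas \ref{free} and \ref{MK}(1), $\mu\in t_{C_3}(F_1*F_2)$. The claim follows.

Fix $z\in Y\times\R^r$. By the claim and Lemma \ref{central}(1), geodesics between points of the orbit $(L\times W)z$ stay uniformly close to that orbit. The group $L$ commutes with $ab$, since $\rho_K(ab)=c_u^k$. So $\eta$ is defined on $L\times W$. Put
\[
l=t_{C_3}(v)\,b\,t_{C_3}(v)^{-1}\in L,\qquad\gamma_n=b^nlb^{-n}.
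\]
As $h$ is affine and $\eta(\gamma_n)=\eta(l)$, the function $h$ is bounded on the geodesic $[z,\gamma_nz]$, independently of $n$. Approximate this geodesic by orbit points, and project to $L$. We obtain a sequence in $L$ from $1$ to $\gamma_n$, with steps in a fixed finite set, on which $\eta$ is bounded independently of $n$. In the Cayley graph of $t_{C_3}(F_1*F_2)\cong F_1*F_2$, the vertex $b^n$ separates $1$ from $\gamma_n$. So the sequence passes within bounded distance of $b^n$. Hence $n\,\eta(b)$ is bounded, a contradiction.
\end{proof}

We can now assemble the main result.

\begin{theorem}\label{main}
For a graph product $G_\G$ of cyclic groups, the following are equivalent.
\begin{enumerate}
\item $\Aut^{pc}(G_\G)$ is a CAT(0) group.
\item Some finite index subgroup of $\Aut^{pc}(G_\G)$ is a CAT(0) group.
\item Conditions (I) and (II) hold.
\end{enumerate}
\end{theorem}

\begin{proof}
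By Proposition \ref{suff}, (3) implies (1), and (1) implies (2). Assume (2). Then (II) holds by Proposition \ref{obs1}. Suppose that $v,w$ share $S$ and are separated by a vertex $u$ of infinite order. Then $\partial S\subseteq\lk(v)\cap\lk(w)\subseteq\lk(u)$. If $u\notin S$, then $u\in P(S)$, contrary to Proposition \ref{obs1}. If $u\in S$, then $\partial S$ is a triple cut by Lemma \ref{comb}(2), contrary to Proposition \ref{obs2}. So (I) holds.
\end{proof}

\section{Implications for the full automorphism group}

A transvection need not act on the building of a graph product \cite{CEPR}. When the vertex groups are finite, we get around this by replacing $X$ with a convex subcomplex of a larger building. We use the following result of Fioravanti, Levcovitz and Sageev. It is \cite[Theorem D(1)]{FLS}, combined with the description of coarse median structures by convex-cocompact subgroups given in the introduction of that paper.

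\begin{theorem}[\cite{FLS}]\label{fls}
Let $B'$ be a graph product of finite groups, with building $X'$. If a subgroup of $B'$ acts cocompactly on a convex subcomplex of $X'$, then so does its image under any automorphism of $B'$.
\end{theorem}

\begin{theorem}\label{full}
Let $G_\G$ be a graph product of finite abelian groups, for example a right-angled Coxeter group. If (II) holds, then $\Aut(G_\G)$ is a CAT(0) group. Otherwise, no finite index subgroup of $\Aut(G_\G)$ is CAT(0).
\end{theorem}

\begin{proof}
Replacing vertices by cliques does not affect (II), so we may assume that the vertex groups are cyclic of prime power order. Write $v\le w$ if $\st(v)\subseteq\st(w)$. By \cite{CG}, $\Aut(G)$ is generated by $A$, the group $\Sigma_1$ of symmetries of $\G$ preserving orders, the automorphisms of single vertex groups, and the transvections $v\mapsto vz^k$. Here $v\le z\neq v$, and the order of $z^k$ divides that of $v$. The last two types generate a group $\Sigma_0$, which is finite because it preserves the subgroup generated by each maximal clique.

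The transvection $s\colon v\mapsto vz^k$ commutes with $H_u$ for $u\ne v$, and
\begin{equation}\label{trans}
sfs^{-1}=f\cdot(kf)|_z\qquad\text{for }f\in H_v,
\end{equation}
where $(kf)|_z\in H_z$ is the restriction of the function $kf$ to $\G\sm\st(z)$. So $\Sigma=\Sigma_0\rtimes\Sigma_1$ acts on $A$, and $A\rtimes\Sigma\to\Aut(G)$ is onto with finite kernel. The second statement now follows from Theorem \ref{main}. For the first, assume (II). It suffices to find a geometric action of $A\rtimes\Sigma$, since $\Aut(G)$ then acts geometrically on the fixed set of the kernel. We keep the notation of Section \ref{construct}.

\emph{Step 1: a preorder on $\Lambda$.} Put $p_{v,C}\le p_{w,C'}$ if $v\le w$ and $C'\subseteq C$. In that case the star of $p_{v,C}$ in $\Lambda$ lies in the star of $p_{w,C'}$. This is immediate in $\tilde\G$. It persists in $\Lambda$, because $v\in K^\perp$ and $v\le w$ imply $w\in K\cup K^\perp$.

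The sets $N(U)$ are upward closed in $V$. Hence so are the sets $K$ and $K\cup K^\perp$, and therefore all the $V_a$. If $v\le w$ and $w\notin V_a$, then $v\notin V_a$, and $U_a(v)$ meets $U_a(w)$. So $C_\sigma(w)\subseteq C_\sigma(v)$ whenever $v\le w\notin V_\sigma$. It follows that $I_\sigma$ is upward closed in $\Lambda$, and by \eqref{trans} that $\Sigma_0$ normalizes $E_\sigma$.

\emph{Step 2: a new complex $X$.} Let $B'$ be the graph product over $\Lambda$ of the groups $B'_p=\prod_{r\le p}B_r$, with building $X'$. The factors $B_p\le B'_p$ generate a copy of $B$, whose building is a convex subcomplex of $X'$. Define $\psi\in\Aut(B')$ by sending $b\in B_p\le B_p'$ to the product of its copies in the groups $B'_{p'}$, $p'\ge p$, and fixing all the other factors. The inclusion of stars shows that $\psi$ respects the relations. Inverting the additional copies gives $\psi^{-1}$.

By Theorem \ref{fls}, $\psi(B)$ acts cocompactly on a convex subcomplex, and hence on the cubical convex hull of $\psi(B)o$. We now let $X$ denote this hull, with $B$ acting through $\psi$, and put $X_J=X\cap X'_J$. These are convex subcomplexes through $o$, and they satisfy \eqref{XJ}.

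The projections $B'_p\to B_p$ give a left inverse to $\psi|_B$. So $\psi(B)\cap B'_I=\psi(B_I)$ when $I$ is upward closed. In a proper action, the intersection of two subgroups acts cocompactly on the intersection of subcomplexes on which they act cocompactly. Hence $B_{I_\sigma}$ acts geometrically on $X_{I_\sigma}$.

Suppose that $\sigma$ enters a simple $S$. Every vertex of $\tP(S)$ is non-adjacent to some other vertex of $\tP(S)$, so no vertex of $I_\sigma\sm\tP(S)$ lies below it. Therefore $B_{I_\sigma}$ acts on the factor $Y_S=X_{\tP(S)}$ through $B_{\tP(S)}$, by the injective map $\pr_{\tP(S)}\circ\psi$. This action of $B_{\tP(S)}$ is geometric and independent of $\sigma$.

Define $\Omega$ and $Z_\sigma$ as before. Forgetting the coordinates $z_S$ for which $\sigma$ enters $S$ identifies $Z_\sigma$ with the product of $X_{I_\sigma}$, the remaining $Y_S$, and the $Y_{K,\sigma}$. So $\Pi_\sigma$ still acts geometrically on $Z_\sigma$. The proof of Proposition \ref{suff} now applies unchanged, and gives a CAT(0) space $Z$ with a geometric action of $A$.

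\emph{Step 3: extending the action.} The vertex group of $B'$ at $p_{w,C}$ is $\prod_{v\le w}G_v$. This is the quotient of the abelianization of $G$ by the $\Sigma_0$-invariant subgroup $\langle v: v\not\le w\rangle$. So $\Sigma_0$ acts on each vertex group, and hence on $B'$ and $X'$. For $f\in H_v$, the element $\psi\theta(f)$ has the entry $v^{f(C)}$ at each $p_{w,C}$ with $w\ge v$. Together with \eqref{trans}, this shows that $\psi\theta$ is $\Sigma_0$-equivariant. So $\Sigma_0$ preserves $X$ and each $X_J$. It also acts on $G_{K^\perp}=G_{K\cup K^\perp}/G_K$, preserving each $F_i$, and hence on $Y_K$. In this way $\Sigma_0$ acts on $\Omega$, preserving $Z_\sigma$ for every cube $\sigma$ of $D$.

We claim that
\begin{equation}\label{equiv}
s(\alpha\omega)=(s\alpha s^{-1})(s\omega)\qquad\text{for }s\in\Sigma_0,\ \alpha\in E_\sigma,\ \omega\in Z_\sigma .
\end{equation}
We have just checked this in the factor $X$. It follows in $Y_S$, since $y_S$ factors through $O$ and is determined by $\theta$ on the stabilizer of any cube entering $S$. In $Y_K$ it is clear whenever $s$ descends through the retraction $G\to G_{K^\perp}$. The only generators that do not descend are the transvections $v\mapsto vz^k$ with $z\in P_i$ and $v\in C_i\sm P_i$, and these act trivially on $Y_K$. For such an $s$, only the generators $f\in H_v\cap E_\sigma$ need checking. We have $\rho_K(f)=1$ and $\rho_K(sfs^{-1})=c_z^{kn}$, where $n$ is the value of $f$ on $C_i^*$. Either $n=0$, or $\sigma$ enters $C_i$ and $c_z$ acts trivially on $Y_{K,\sigma}$. This proves \eqref{equiv}.

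For $t\in\sigma\subseteq D$ and $\omega\in Z_\sigma$, set $s\cdot\alpha(\omega,t)=(s\alpha s^{-1})(s\omega,t)$. By \eqref{equiv}, and because $D$ is a strict fundamental domain, this is a well-defined isometry of $Z$. We obtain an action of $A\rtimes\Sigma_0$. Every step was natural with respect to symmetries of $\G$, so it extends to an action of $A\rtimes\Sigma$. This action is geometric, since $A$ has finite index.
\end{proof}

A disjoint union of $n$ cliques satisfies (II) exactly when $n\le3$. This gives the following.

\begin{corollary}
The automorphism group of a free product of $n$ nontrivial finite abelian groups is CAT(0) if $n\le3$, and is not virtually CAT(0) if $n\ge4$. In particular, this holds for $\Aut(W_n)$.
\end{corollary}

If $u,v,w,x$ are as in (II), then $(v,w\,|\,x)$ is a SIL and $u$ separates $v$ from $w$. So (I) implies (II) when all vertices have infinite order, and Theorem \ref{main} answers the question of Koban and Piggott.

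\begin{corollary}
Let $G_\G$ be a right-angled Artin group. Then $\Aut^{pc}(G_\G)$ is CAT(0) if and only if there is no SIL $(v,w\,|\,x)$ such that some vertex separates $v$ from $w$.
\end{corollary}

\begin{examples}
Both answers occur for graphs with SILs. A discrete graph on $n\ge3$ vertices fails the condition, so the pure symmetric automorphism group of a free group of rank $n\ge3$ is not virtually CAT(0). On the other hand, join two vertices by three paths, of lengths $2$, $2$ and $3$. In every SIL $(v,w\,|\,x)$ of this graph, $v$ and $w$ are the midpoints of the two short paths, and no vertex separates them. So $\Aut^{pc}(G_\G)$ is CAT(0), although by \cite{KP} it is not a right-angled Artin group.
\end{examples}

It remains to decide when the full group $\Aut(G_\G)$ is CAT(0) if vertices of infinite order admit transvections. Such transvections bring in obstructions of a different kind, as in Gersten's theorem for free groups of rank at least three \cite{Ge}, and our construction does not extend to them.

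\end{document}
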